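\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}

\title{A short proof of the degree and order bounds for $K_t$-minor-free graphs with positive Lin--Lu--Yau curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Song recently bounded, by polynomials in $t$, the maximum degree and the order of connected graphs with no $K_t$ minor, minimum degree at least $t-1$ and positive Lin--Lu--Yau curvature. We give a short proof of her theorem. The degree bound comes from one estimate for the sum of the curvatures of the edges at a vertex, which we obtain by scanning the neighbors of that vertex in order of increasing degree. The proof gives
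\[
\Delta(G)=O(t^3\log t)\qquad\text{and}\qquad |V(G)|<2t\,\Delta(G)^6 ,
\]
and so it also improves Lu's bound $\Delta(G)=O(t^3\log^{3/2}t)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

By the Bonnet--Myers theorem, a complete connected Riemannian manifold whose Ricci curvature has a positive lower bound is compact. Building on work of Ollivier~\cite{Ollivier}, Lin, Lu and Yau~\cite{LLY} attached a curvature $\kappa(x,y)$ to each edge $xy$ of a locally finite graph, and proved that a positive lower bound on $\kappa$ makes a connected graph finite. Call a graph \emph{positively curved} if each of its edges has positive curvature. This weaker condition gives a uniform lower bound on $\kappa$ as soon as the degrees are bounded, so the main task in proving finiteness is to bound the degrees.

Lu and Wang~\cite{LuWang} did so for planar graphs: if such a graph is positively curved and has minimum degree at least $3$, then its degrees are at most $17$. Similar results are known for outerplanar graphs~\cite{BOSWY,LiuLuWang} and for graphs with no $K_{2,t}$ minor~\cite{BLS}. Song~\cite{Song} treated complete minors. Let $c(t)$ be the least real number such that
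\begin{equation}\label{eq:density}
|E(H)|<c(t)\,|V(H)|\quad\text{for every nonempty finite graph $H$ with no $K_t$ minor.}
\end{equation}
This number exists by a theorem of Mader~\cite{Mader}, and it has order $t\sqrt{\log t}$ by results of Kostochka~\cite{Kostochka} and Thomason~\cite{Thomason}.

\begin{thm}[Song~\cite{Song}]\label{thm:main}
For $t\ge5$, every positively curved locally finite graph $G$ with $\delta(G)\ge t-1$ and no $K_t$ minor satisfies
\[
\Delta(G)<5\,c(t)^3t^2 .
\]
If $G$ is also connected, then it is finite, with
\[
|V(G)|<2t\,\Delta(G)^6<31250\,c(t)^{18}t^{13}.
\]
\end{thm}

Song also showed that $t-1$ cannot be lowered to $t-2$. To bound the degree of a vertex $x$, she singles out the vertices adjacent to at least a fixed fraction of $N(x)$, uses them to split $N(x)$ into three parts, and estimates each part by a different argument. Lu~\cite{Lu} kept this partition and sharpened one of the estimates with Hall's theorem. He obtained $\Delta(G)=O(c(t)^3)$, as well as an extension to topological minors. Bai, Liu and Peng~\cite{BLP} used a partition of the same kind for graphs on surfaces. Independently of Song, Esperet and Semaan~\cite{ES} proved a theorem on $K_{s,t}$ minors that implies the qualitative form of Theorem~\ref{thm:main}. Their proof separates the neighbors of small and large degree, and then distinguishes cases according to how much their neighborhoods overlap.

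\subsection*{Main results}

We prove Theorem~\ref{thm:main} without a threshold or a partition of $N(x)$. The degree bound is an immediate consequence of the following inequality, in which nothing is assumed about the sign of the curvature.

\begin{thm}\label{thm:sum}
Let $t\ge5$, and let $G$ be a locally finite graph with $\delta(G)\ge t-1$ and no $K_t$ minor. Then every vertex $x$ satisfies
\[
\sum_{y\in N(x)}\kappa(x,y)\ <\ 4\bigl(c(t)+1\bigr)-\frac{d(x)}{2(t-1)\,c(t)} .
\]
In particular, if no edge of $G$ has negative curvature, then
\begin{equation}\label{eq:degree}
\Delta(G)<8(t-1)\,c(t)\bigl(c(t)+1\bigr)=O(t^3\log t).
\end{equation}
\end{thm}

The bound~\eqref{eq:degree} is smaller than Lu's by a factor of order $\sqrt{\log t}$. For $t=5$, where $c(5)=3$, it reads $\Delta(G)<384$, while Theorem~\ref{thm:main} gives $\Delta(G)<3375$.

\subsection*{Outline of the proof}

Give each neighbor $y$ of $x$ a set $S_y\subseteq N(y)\setminus\{x\}$, so that these sets are pairwise disjoint, and consider
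\[
\sigma:=\sum_{y\in N(x)}\frac{|S_y|}{d(y)} .
\]
If $\kappa(x,y)\ge 0$, then the star with center $y$ and leaves $S_y$ reaches, roughly, at least a fraction $|S_y|/d(y)$ of $N(x)$. Contracting the stars gives a sparse graph, so $\sigma=O(c(t))$ for every choice of the sets (Lemma~\ref{lem:stars}). On the other hand, the minimum degree condition ensures that the neighborhoods of any set of vertices have a large union (Lemma~\ref{lem:union}). It follows that $\sigma$ is at least proportional to $d(x)$ if each vertex is given to its neighbor of smallest degree in $N(x)$. Comparing the two estimates bounds $d(x)$.

The ingredients have the following origins. The test function in Lemma~\ref{lem:stars} is that of Lu and Wang~\cite{LuWang}. Stars centered in $N(x)$ are contracted in~\cite{BLP,ES,Song}; in particular, Esperet and Semaan apply the Lu--Wang inequality to a bounded number of disjoint stars. Lemma~\ref{lem:union} is a degree-weighted form of a contraction argument from defective coloring~\cite{EKKOS,OOW}, and a contraction chosen to create many edges also appears in~\cite[Lemma~3.1]{Song}. The new step is to sum over all neighbors of $x$, with the sets $S_y$ chosen in order of degree.

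For the order of $G$ we keep the strategy of~\cite{BLS,Song}, which plays the spectral gap against the excluded minor. In place of their passage through treewidth, we evaluate one Rayleigh quotient on a separator, in the manner of Alon and Milman~\cite{AM}.

\medskip
Section~\ref{sec:prelim} states the results that we quote, Section~\ref{sec:proof} contains the proofs, and Section~\ref{sec:remarks} discusses negative curvature and open questions.

\section{Preliminaries}\label{sec:prelim}

Graphs are simple and locally finite, and a minor of $G$ means a minor of a finite subgraph of $G$. The symbols $N(v)$ and $d(v)$ always denote the neighborhood and the degree of $v$ in $G$. In another graph $H$, the degree of $v$ is $d_H(v)$ and the number of edges is $e(H)$. As usual, $\delta(G)$ and $\Delta(G)$ are the minimum and the supremum of the degrees, $G[S]$ is the subgraph induced by $S$, and $[k]:=\{1,\dots,k\}$.

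\subsection{Lin--Lu--Yau curvature}

For $0\le\alpha<1$, let $m_v^\alpha$ be the distribution of one step of the walk that stays at $v$ with probability $\alpha$ and otherwise moves to a uniformly random neighbor. The curvature of an edge $xy$ is
\[
\kappa(x,y):=\lim_{\alpha\to1}\frac{1-W(m_x^\alpha,m_y^\alpha)}{1-\alpha},
\]
where $W$ is the $1$-Wasserstein distance in the component containing $xy$. We work with a dual description. A function $f\colon V(G)\to\mathbb R$ is \emph{$1$-Lipschitz} if its values at adjacent vertices differ by at most $1$. Put
\[
Lf(v):=\frac1{d(v)}\sum_{u\in N(v)}\bigl(f(u)-f(v)\bigr).
\]

\begin{thm}[M\"unch and Wojciechowski~{\cite[Section~2]{MW}}]\label{thm:MW}
The curvature $\kappa(x,y)$ of an edge $xy$ is the minimum of $Lf(x)-Lf(y)$ over all $1$-Lipschitz functions $f$ with $f(y)-f(x)=1$. Some integer-valued $f$ attains the minimum.
\end{thm}

Thus $\kappa(x,y)$ is an integer multiple of $1/\operatorname{lcm}(d(x),d(y))$. As Lu and Wang~\cite{LuWang} observed, it follows that in a positively curved graph with finite maximum degree $\Delta\ge2$,
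\begin{equation}\label{eq:gap}
\kappa(x,y)\ge\frac1{\Delta(\Delta-1)}\quad\text{for every edge } xy .
\end{equation}

\subsection{Separators and the second smallest eigenvalue}

The next two theorems are needed only for the order of $G$.

\begin{thm}[Lin, Lu and Yau~{\cite[Section~4]{LLY}}]\label{thm:LLY}
Let $G$ be a connected graph with at least one edge, all of whose edges have curvature at least $\kappa_0>0$. Then $G$ has diameter at most $2/\kappa_0$, and hence is finite. Moreover, the second smallest eigenvalue of its normalized Laplacian is at least $\kappa_0$; equivalently, every $f\colon V(G)\to\mathbb R$ satisfies
\begin{equation}\label{eq:poincare}
\sum_{uv\in E(G)}\bigl(f(u)-f(v)\bigr)^2\ \ge\ \kappa_0\,\min_{a\in\mathbb R}\sum_{v\in V(G)}d(v)\bigl(f(v)-a\bigr)^2 .
\end{equation}
\end{thm}

\begin{thm}[Alon, Seymour and Thomas~\cite{AST}]\label{thm:AST}
The vertex set of an $n$-vertex graph with no $K_t$ minor has a partition $(A,B,C)$ such that $|A|,|B|\le 2n/3$, $|C|\le t^{3/2}\sqrt n$, and there is no edge between $A$ and $B$.
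\end{thm}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:sum}}\label{sec:proof}

Throughout this section, $t\ge5$, $c:=c(t)$, and $G$ is a locally finite graph with $\delta(G)\ge t-1$ and no $K_t$ minor.

\begin{lem}\label{lem:stars}
Let $x\in V(G)$, and let $S_y\subseteq N(y)\setminus\{x\}$, for $y\in N(x)$, be pairwise disjoint sets, possibly empty. Then
\[
\sum_{y\in N(x)}\Bigl(\kappa(x,y)+\frac{|S_y|}{d(y)}\Bigr)<4(c+1).
\]
\end{lem}

\begin{proof}
In the subgraph induced by $N(x)\cup\bigcup_y S_y$, contract the vertices of $S_y\setminus N(x)$ onto $y$, for every $y\in N(x)$. The result is a minor $H$ of $G$ with vertex set $N(x)$, so $e(H)<c\,d(x)$ by~\eqref{eq:density}.

Fix $y\in N(x)$ and put $T_y:=S_y\cup\{y\}$. Let $f$ be $2$ on $T_y$, $1$ on the other vertices that have a neighbor in $T_y$, and $0$ elsewhere. Then $f$ is $1$-Lipschitz, $f(y)=2$, $f(x)=1$, and
\[
Lf(y)=\frac{|S_y|}{d(y)}-1,\qquad Lf(x)=\frac1{d(x)}\sum_{v\in N(x)}f(v)-1 .
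\]
Every $v\in N(x)$ with $f(v)=1$ is adjacent in $H$ to a vertex of $T_y\cap N(x)$, because a neighbor of $v$ in $T_y$ either lies in $N(x)$ or has been contracted onto $y$. So Theorem~\ref{thm:MW} gives
\[
\kappa(x,y)+\frac{|S_y|}{d(y)}\ \le\ \frac1{d(x)}\sum_{v\in N(x)}f(v)\ \le\ \frac1{d(x)}\sum_{u\in T_y\cap N(x)}\bigl(2+d_H(u)\bigr).
\]
Now sum over $y$. Each $u\in N(x)$ belongs to $T_u$ and to at most one other set $T_y$, so the right-hand sides add up to at most $2\bigl(2d(x)+2e(H)\bigr)/d(x)<4(c+1)$.
\end{proof}

The second lemma does not involve curvature. It is where the value $t-1$ of the minimum degree matters.

\begin{lem}\label{lem:union}
Let $Y\subseteq V(G)$ be finite and nonempty, and let $A:=\bigcup_{y\in Y}N(y)$. Then
\[
\sum_{y\in Y}d(y)<2(t-2)\,c\,|A| .
\]
\end{lem}

\begin{proof}
Starting from $G[A\cup Y]$, we contract the vertices of $Y\setminus A$ one at a time, each onto a neighbor. All neighbors of these vertices lie in $A$, so each of them still has its original neighborhood when its turn comes.

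At the turn of $y$, let $Q$ be a maximal clique within $N(y)$ in the current graph. Then $|Q|\le t-2$, since $Q\cup\{y\}$ is a clique in a minor of $G$. Choose $u\in Q$ with the largest number, say $k$, of non-neighbors in $N(y)\setminus Q$ in the current graph. By the maximality of $Q$, every vertex of $N(y)\setminus Q$ has a non-neighbor in $Q$. Hence
\[
t-1\le d(y)\le (t-2)(k+1).
\]
This forces $k\ge1$, and so $d(y)\le 2(t-2)k$. Contract $y$ onto $u$, which creates $k$ new edges inside $A$.

We end with a minor $H$ of $G$ with vertex set $A$. The vertices of $Y\cap A$ have all their neighbors in $A$, so their degrees add up to at most $2e(G[A])$. Therefore, by~\eqref{eq:density},
\[
\sum_{y\in Y}d(y)\le 2e(G[A])+2(t-2)\bigl(e(H)-e(G[A])\bigr)\le 2(t-2)\,e(H)<2(t-2)\,c\,|A| .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
Let $D:=d(x)$. List the neighbors of $x$ as $y_1,\dots,y_D$ so that their degrees satisfy $d_1\le\dots\le d_D$, and define pairwise disjoint sets
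\[
S_i:=N(y_i)\setminus\bigl(\{x\}\cup N(y_1)\cup\dots\cup N(y_{i-1})\bigr)\qquad(i\in[D]).
\]
For $k\in[D]$, apply Lemma~\ref{lem:union} to $\{y_1,\dots,y_k\}$. Since $|S_1|\ge t-2$, we get
\[
\sum_{i=1}^k d_i\ \le\ 2(t-2)\,c\,\Bigl(1+\sum_{i=1}^k|S_i|\Bigr)\ \le\ 2(t-1)\,c\sum_{i=1}^k|S_i| .
\]
Multiply this by $1/d_k-1/d_{k+1}\ge0$, where $1/d_{D+1}:=0$, and sum over $k\in[D]$. The multipliers with $k\ge i$ add up to $1/d_i$. Together with Lemma~\ref{lem:stars}, this yields
\[
D\ \le\ 2(t-1)\,c\sum_{i=1}^D\frac{|S_i|}{d_i}\ <\ 2(t-1)\,c\,\Bigl(4(c+1)-\sum_{i=1}^D\kappa(x,y_i)\Bigr),
\]
which is the required inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be positively curved, and write $\Delta:=\Delta(G)$. Applying~\eqref{eq:density} to a triangle shows that $c>1$. Hence~\eqref{eq:degree} gives $\Delta<16\,c^2t<5c^3t^2$.

Let $G$ also be connected. By~\eqref{eq:gap}, Theorem~\ref{thm:LLY} applies with $\kappa_0=1/(\Delta(\Delta-1))$, so $n:=|V(G)|$ is finite. Take $(A,B,C)$ as in Theorem~\ref{thm:AST}, with $|A|\ge|B|$, and put $s:=|C|$. Let $f$ be $1$ on $A$, $-1$ on $B$ and $0$ on $C$. Since $|A|-|B|=2|A|+s-n\le n/3+s$ and $s\le n$,
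\[
\min_{a\in\mathbb R}\sum_{v\in V(G)}\bigl(f(v)-a\bigr)^2=n-s-\frac{(|A|-|B|)^2}{n}\ \ge\ \frac{8n}9-\frac{5s}3-\frac{s^2}n\ \ge\ \frac89\,(n-3s).
\]
Only edges meeting $C$ contribute to the left side of~\eqref{eq:poincare}, and each contributes at most $1$. Thus $\Delta s\ge\frac89\,\kappa_0(t-1)(n-3s)$, and so
\[
n\ \le\ \Bigl(3+\frac{9\Delta^2(\Delta-1)}{8(t-1)}\Bigr)s\ \le\ \frac{9\Delta^3}{8(t-1)}\,t^{3/2}\sqrt n\ \le\ \frac{45}{32}\,\Delta^3\sqrt{tn}.
\]
Here the second step uses $\Delta^2/(t-1)\ge t-1\ge4$, and the third uses $t/(t-1)\le5/4$. As $(45/32)^2=2025/1024<2$, we conclude that
\[
n<2t\Delta^6<2t\,(5c^3t^2)^6=31250\,c^{18}t^{13}.\qedhere
\]
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Song~\cite{Song} asked whether the graphs of Theorem~\ref{thm:main} have maximum degree $O(t)$. Our argument does not decide this, since each of Lemmas~\ref{lem:stars} and~\ref{lem:union} costs a factor of at least $c(t)$.

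Theorem~\ref{thm:sum} also tolerates a little negative curvature. Under its hypotheses, if $0<\eta\le1$ and every edge satisfies $\kappa(x,y)\ge-(1-\eta)/\bigl(2(t-1)c(t)\bigr)$, then
\[
\Delta(G)<\frac{8(t-1)\,c(t)\bigl(c(t)+1\bigr)}{\eta}.
\]
For graphs of bounded Euler genus and minimum degree at least $3$, Bai, Liu and Peng~\cite{BLP} proved that a lower bound on the curvature bounds the degrees exactly when it exceeds $-1/3$. We do not know the corresponding value for complete minors.

\begin{prob}
For $t\ge5$, determine the infimum of the numbers $\kappa_0$ for which the graphs with no $K_t$ minor, minimum degree at least $t-1$ and all edge curvatures at least $\kappa_0$ have uniformly bounded maximum degree.
\end{prob}

\end{document}
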